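\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\co}{\mathbf{Comp}}
\newcommand{\did}{\mathbf{d}}
\newcommand{\die}{\mathbf{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Irr}{\mathfrak{Irr}}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathrm{Z}}
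\newcommand{\La}{\mathrm{L}}
\newcommand{\hp}{\mathrm{hom}_\Pi}
\newcommand{\ex}{\mathrm{ext}^1_\Pi}
\newcommand{\Hp}{\mathrm{Hom}_\Pi}
\newcommand{\Ex}{\mathrm{Ext}^1_\Pi}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\ep}{\varepsilon_i}
\newcommand{\abs}{\lvert\cdot\rvert}
\newcommand{\hra}{\hookrightarrow}

\title{Poles of intertwining operators for balanced multisegments\\ via crystal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Droschl proved that the order of the pole of the intertwining operator attached to two
irreducible representations of $p$-adic general linear groups, one of which is balanced,
is the generic dimension of a Hom-space over the preprojective algebra of type $A$.
We give an elementary proof, whose only operation is to add or remove one cuspidal
representation. It rests on the observation that a balanced component can always be
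shortened, on one of its two sides, by a simple module with which it commutes.
\end{abstract}

\section{Introduction}

Multisegments index both the irreducible representations of $p$-adic general linear groups
and the irreducible components of Lusztig's characteristic variety in type $A$, \emph{cf.}
\cite{Zel}, \cite{Lus}. Conjectures of Geiss--Schr\"oer \cite{GS} and Lapid--M\'inguez
\cite{LM25} predict that this dictionary translates parabolic induction into homological
algebra over the preprojective algebra $\Pi$. Droschl \cite{Dro25} extended the prediction
to poles of intertwining operators and proved it for balanced multisegments. The purpose
of this note is to give a simpler proof of his theorem.

To state it, let $\DD$ be a central division algebra over a non-archimedean local field
$\Ff$, and fix a cuspidal line $\{\rho_i:i\in\ZZ\}$ for the groups $\mathrm{GL}_n(\DD)$.
Let $\co$ be the set of irreducible components of the varieties of $\Pi$-modules, and let
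$C\mapsto C^*$ be its Aubert--Zelevinsky involution. Each $C\in\co$ corresponds to an
irreducible representation $\pi(C)$ supported on the line. We write $\hp(C,D)$ and
$\ex(C,D)$ for the generic dimensions of $\Hp$ and $\Ex$ on $C\times D$. For irreducible
$\pi$ and $\sigma$, let $\Lambda(\pi,\sigma)$ be the order of the pole at $s=0$ of the
standard operator
\[M_{\pi,\sigma}(s)\colon\sigma\abs^s\times\pi\abs^{-s}\to\pi\abs^{-s}\times\sigma\abs^s.\]
Let $\alpha(\pi,\sigma)$ be the order of vanishing at $s=0$ of the scalar
$M_{\sigma,\pi}(-s)M_{\pi,\sigma}(s)$, and put
\[\fd(\pi,\sigma)=\Lambda(\pi,\sigma)+\Lambda(\sigma,\pi)+\alpha(\pi,\sigma).\]

\begin{conjecture}[{\cite[Conjecture 4.1]{Dro25}}]\label{C:main}
For all $C,D\in\co$,
\[\Lambda(\pi(C),\pi(D))=\hp(D,C),\qquad \fd(\pi(C),\pi(D))=\ex(D,C).\]
\end{conjecture}

Balanced components are defined by a pattern avoidance condition, recalled in
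Section~\ref{S:regular}. We reprove the following result.

\begin{maintheorem}[{\cite[Theorem 1 and \S4.2]{Dro25}}]\label{T:intro}
Conjecture~\ref{C:main} holds whenever one of $C,D,C^*,D^*$ is balanced.
\end{maintheorem}

We know of two earlier proofs. The original one uses the decompositions of representations
and components with respect to basic representations \cite[\S7]{LM25}, together with
\cite[Lemma 8.2]{LM25}. It also needs the $\square$-irreducibility of balanced
representations \cite{LM18}, the socle theorem of Kang, Kashiwara, Kim and Oh
\cite{KKKO15}, and the compatibility of intertwining operators with cohomological duality.
The second proof, also due to Droschl \cite{Dro26b}, covers all rigid components. It
combines vanishing cycles with the description of intertwining operators by hyperbolic
restriction in \cite{Dro26a}, which relies on mixed Hodge modules.

Our proof uses none of these tools, and neither rigidity nor $\square$-irreducibility
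enters it. The only link between the two sides is the classical one: the socles of
$\rho_i\times\pi(C)$ and $\pi(C)\times\rho_i$ correspond to the crystal operators $S_i*C$
and $C*S_i$, where $S_i$ is the simple $\Pi$-module at $i$. In Proposition~\ref{P:peel} we
show, directly from the definition, that every balanced $C\ne0$ can be written as
\[C=S_i*C'\quad\text{or}\quad C=C'*S_i,\qquad\text{with $C'$ balanced and }\ex(S_i,C)=0.\]
The side cannot be prescribed, so one factorization has to serve for both $\hp(D,C)$ and
$\hp(C,D)$. Suppose that $C=S_i*C'$. For $\hp(D,C)$ we remove copies of $S_i$ from the top
of $D$ until none is left. For $\hp(C,D)$ we add copies of $S_i$ to the socle of $D$ until
$\ex(S_i,D)=0$. In both cases $C$ can then be replaced by $C'$. The pole orders obey the
same rules, as one sees by counting copies of $\rho_i$ in Jacquet modules.

Both reductions have antecedents. The first is the cuspidal case of the reduction in
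\cite[\S4.2]{Dro25}, and reductions by cuspidal derivatives are used throughout
\cite{LM18} and \cite{LM20}. The device behind the second, multiplying $D$ by a rigid
component until it commutes with that component, is used by Lapid and M\'inguez in
\cite[\S3]{LM26} to propagate socle formulas. Here it is needed only for $S_i$, so there
is no socle formula to propagate. The rules for pole orders in Lemma~\ref{L:poles} have
counterparts for $R$-matrices of quiver Hecke algebras, \emph{cf.} \cite{KKKO18},
\cite{KKOP}. What appears to be new is Proposition~\ref{P:peel}, and the resulting fact
that crystal operators alone prove Theorem~\ref{T:intro}. We do not reprove the general
rigid case of \cite{Dro26b}.

\section{Homological algebra}

We recall some material from \cite{AL} and \cite[\S2]{LM25}. A $\Pi$-module is a
finite-dimensional $\ZZ$-graded complex vector space with commuting endomorphisms
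$T_\pm$ of degree $\pm1$. The modules of dimension vector $\did$ form a variety, whose set
of irreducible components is $\co(\did)$, and $\co$ is the union of these sets.
A segment is an interval $\De=[a,b]\subseteq\ZZ$, with beginning $a(\De)=a$ and end
$b(\De)=b\ge a$. A multisegment is a finite formal sum of segments. Let $C(\fm)$ be the
closure of the set of modules on which $T_+$ has graded Jordan type $\fm$. Then
$\fm\mapsto C(\fm)$ is a bijection from multisegments to $\co$.

The generic values $\hp(C,D)$ and $\ex(C,D)$ are also the minimal ones. For
$C\in\co(\did)$ and $D\in\co(\die)$, Crawley-Boevey's formula \cite[Lemma 1]{CB} gives
\begin{equation}\label{E:CB}
\ex(C,D)=\hp(C,D)+\hp(D,C)-(\did,\die),
\end{equation}
where $(\did,\die)=\sum_i\did_i(2\die_i-\die_{i-1}-\die_{i+1})$. In particular $\ex$ is
symmetric.

Consider the exact sequences $0\to y\to z\to x\to0$ with $(x,y)\in C\times D$ and
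$\dim\Ex(x,y)$ minimal. The closure of the set of their middle terms is a component $C*D$,
by \cite[Theorem 3.1]{AL}. The extension cocycles form a vector bundle over an open subset
of $C\times D$, and hence an irreducible variety. We may therefore choose such a sequence
with $(x,y)$ generic in $C\times D$ and $z$ generic in $C*D$ at the same time.

Passing to the dual vector space is an exact duality of $\Pi$-modules which fixes the
simple modules. It takes $C(\fm)$ to $C(\fm)^*=C(\fm^*)$, where $\fm^*$ is the
Aubert--Zelevinsky dual of $\fm$, see \cite{MW}. Thus
\begin{equation}\label{E:dual}
\hp(C^*,D^*)=\hp(D,C),\qquad \ex(C^*,D^*)=\ex(C,D),\qquad (C*D)^*={D^*}*{C^*}.
\end{equation}
Composing with the reflection $i\mapsto-i$ gives a second duality
$C(\fm)\mapsto C(\fm^\vee)$, where $[a,b]^\vee=[-b,-a]$.

\subsection{Crystal operators}

We write $S_i$ both for the simple module in degree $i$ and for its component. The maps
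$S_i*(-)$ and $(-)*S_i$ are the crystal operators of Lusztig and Kashiwara--Saito. We use
one of their basic properties, see \cite[\S5]{KS} and \cite[\S5]{AL}:
\begin{equation}\label{E:crystal}
\hp(C,S_i)>0\iff C=S_i*C'\text{ for some }C'\in\co.
\end{equation}

\begin{lemma}\label{L:hom}
Let $C,D\in\co$ and $S=S_i$.
\begin{enumerate}
\item If $\ex(S,D)=0$, then $\hp(S*C,D)=\hp(S,D)+\hp(C,D)$.
\item If $\hp(D,S)=0$, then $\hp(D,S*C)=\hp(D,C)$.
\item If $\ex(S,C)>0$, then $\ex(S,S*C)<\ex(S,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic $y\in D$, and then a generic sequence $0\to x\to z\to S\to0$ with $x\in C$
and $z\in S*C$. The three claims follow from the exact sequences
\begin{gather*}
0\to\Hp(S,y)\to\Hp(z,y)\to\Hp(x,y)\to\Ex(S,y),\\
0\to\Hp(y,x)\to\Hp(y,z)\to\Hp(y,S),\\
\Hp(S,S)\to\Ex(S,x)\to\Ex(S,z)\to\Ex(S,S)=0.
\end{gather*}
In (3) the extension does not split, so the first map of the last sequence is non-zero.
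\end{proof}

The \emph{mirror image} of a statement is obtained by reversing all products and
exchanging the two arguments of $\hp$. By \eqref{E:dual}, the mirror images of
\eqref{E:crystal} and Lemma~\ref{L:hom} hold as well.

We define \emph{peelable} components recursively. The zero component is peelable. If $C'$
is peelable, $C\in\{S_i*C',\,C'*S_i\}$ and $\ex(S_i,C)=0$, then $C$ is peelable.
By \eqref{E:dual}, $C$ is peelable if and only if $C^*$ is.

\subsection{Regular multisegments}\label{S:regular}

We say that $[a,b]$ precedes $[c,d]$, and write $[a,b]\prec[c,d]$, if $a<c\le b+1\le d$.
A multisegment is \emph{regular} if its segments have distinct beginnings and distinct
ends. A tuple $(\De_1,\dots,\De_k)$ of its segments, with $k\ge4$, is of type $4231$ if
\[\De_k\prec\dots\prec\De_2,\qquad a(\De_k)<a(\De_1)<a(\De_{k-1}),\qquad
b(\De_3)<b(\De_1)<b(\De_2).\]
It is of type $3412$ if $\De_k\prec\dots\prec\De_3$, $\De_2\prec\De_1$
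and\footnote{In \cite[\S2.3]{Dro25} the indices $1$ and $2$ are interchanged in the
condition on the ends. This is a misprint, since $\De_2\prec\De_1$ forces
$b(\De_2)<b(\De_1)$.}
\[a(\De_2)<a(\De_k)<a(\De_1)<a(\De_{k-1}),\qquad b(\De_4)<b(\De_2)<b(\De_3)<b(\De_1).\]
Following \cite{LM18}, a regular multisegment and its component are called \emph{balanced}
if neither type occurs. Each type is preserved by $\fm\mapsto\fm^\vee$, up to reordering.

For a regular $\fm$, let $A$ be its set of beginnings and $B$ its set of ends. The next
lemma is a special case of the known description of crystal operators on multisegments.

\begin{lemma}\label{L:regular}
Let $\fm$ be regular and $C=C(\fm)$.
\begin{enumerate}
\item We have $\hp(C,S_i)=1$ if some segment of $\fm$ begins at $i$ and precedes no
segment of $\fm$ beginning at $i+1$. Otherwise $\hp(C,S_i)=0$. If $i\in A$ and
$i+1\notin A$, then $C=S_i*C(\fm')$, where $\fm'$ is obtained by deleting the point $i$
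from the segment beginning at $i$.
\item We have $\hp(S_i,C)=1$ if some segment of $\fm$ ends at $i$ and is preceded by no
segment of $\fm$ ending at $i-1$. Otherwise $\hp(S_i,C)=0$. If $i\in B$ and $i-1\notin B$,
then $C=C(\fm')*S_i$, where $\fm'$ is obtained by deleting the point $i$ from the segment
ending at $i$.
\end{enumerate}
In both cases, if $\fm$ is balanced then so is $\fm'$.
\end{lemma}

\begin{proof}
Let $z\in C$ be generic. The space $\bar z=z/T_+z$ has one basis vector in each degree
belonging to $A$, and $\Hp(z,S_i)$ is dual to the cokernel of
$T_-\colon\bar z_{i+1}\to\bar z_i$. A map commuting with $T_+$ can send the generator of
a Jordan block $[i+1,b']$ to that of a block $[i,b]$ exactly when $b<b'$. This gives the
value of $\hp(C,S_i)$. If $i\in A$ and $i+1\notin A$, then $C=S_i*C'$ by
\eqref{E:crystal}. The surjection $z\to S_i$ is unique up to a scalar and its kernel has
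Jordan type $\fm'$, so $C'=C(\fm')$. Part (2) is part (1) for $\fm^\vee$.

Passing to $\fm'$ preserves the strict order of the beginnings and that of the ends, and
creates no new relation $\prec$. Hence a tuple of either type in $\fm'$ comes from one in
$\fm$.
\end{proof}

\begin{prop}\label{P:peel}
If $\fm$ or $\fm^*$ is balanced, then $C(\fm)$ is peelable.
\end{prop}

\begin{proof}
By duality we may assume that $\fm\neq0$ is balanced. Put $C=C(\fm)$. By
Lemma~\ref{L:regular} and induction on the dimension, it suffices to find $i$ such that
\begin{equation}\label{E:goal}
\ex(S_i,C)=0,\quad\text{and either }\ i\in A,\ i+1\notin A\ \text{ or }\ i\in B,\ i-1\notin B.
\end{equation}
Suppose that there is no such $i$. Choose $p\le q$ with
\[p\in A,\quad p-1\notin B,\qquad q\in B,\quad q+1\notin A,\]
and with $q-p$ minimal. Such pairs exist, for instance $(\min A,\max B)$. By minimality,
\begin{equation}\label{E:plateau}
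j\in B\iff j+1\in A\qquad\text{for }p\le j<q.
\end{equation}
Let $\De$ be the segment beginning at $p$, and $\Ga$ the segment ending at $q$.

The pairing of the dimension vectors of $S_i$ and $C$ is
$1_A(i)-1_A(i+1)+1_B(i)-1_B(i-1)$. Moreover $\hp(S_p,C)=1_B(p)$ by
Lemma~\ref{L:regular}. So \eqref{E:CB} reads
\[\ex(S_p,C)=\hp(C,S_p)-1+1_A(p+1).\]
If $p+1\notin A$, this vanishes and $p$ satisfies \eqref{E:goal}. Hence $p+1\in A$, so
that $p<q$, and $p\in B$ by \eqref{E:plateau}. As $p$ does not satisfy \eqref{E:goal}, we
get $\hp(C,S_p)\ne0$. By Lemma~\ref{L:regular}, the segment beginning at $p+1$ therefore
ends before $\De$ does.

Let $\Xi_0$ be the segment ending at $p$. By \eqref{E:plateau} we can continue it to a
chain $\Xi_0\prec\Xi_1\prec\dots\prec\Xi_t$ in $\fm$ with $a(\Xi_{u+1})=b(\Xi_u)+1$,
stopping at the first $t\geq1$ for which $b(\Xi_t)\ge q$. We have just seen that
$b(\Xi_1)<b(\De)$. In particular $\De$ is not in the chain, and $a(\Xi_0)<p<a(\Xi_1)$.
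If $b(\Xi_t)>b(\De)$, then $b(\Xi_{u-1})<b(\De)<b(\Xi_u)$ for some $u\ge2$, and
$(\De,\Xi_u,\dots,\Xi_0)$ is of type $4231$. Consequently
\[p<a(\Xi_t)\le q\le b(\Xi_t)<b(\De).\]
The same argument for $\fm^\vee$ and the pair $(-q,-p)$ gives a chain
$\Theta_r\prec\dots\prec\Theta_1$ in $\fm$, with $b(\Theta_1)=q-1$ and
$b(\Theta_{u+1})=a(\Theta_u)-1$, such that
\[a(\Ga)<a(\Theta_r)\le p\le b(\Theta_r)<q.\]
These inequalities show that $\Ga\prec\De$, $\Theta_r\ne\De$ and $\Xi_t\ne\Ga$. By
regularity, $a(\Theta_r)<p$ and $q<b(\Xi_t)$. The point $a(\Xi_t)-1\in[p,q-1]$ lies in
some $\Theta_j$, and then $\Theta_j\prec\Xi_t$. Now
$(\De,\Ga,\Xi_t,\Theta_j,\dots,\Theta_r)$ is of type $3412$: its second to last member
begins after $p=a(\De)$, and
\[a(\Ga)<a(\Theta_r)<a(\De),\qquad b(\Theta_j)<b(\Ga)<b(\Xi_t)<b(\De).\]
This contradicts the assumption that $\fm$ is balanced.
\end{proof}

\section{Representation theory}

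All representations of the groups $\mathrm{GL}_n(\DD)$, $n\geq 0$, are smooth, complex and
of finite length. Parabolic induction $\times$ and Jacquet modules are normalized. We use
their exactness, Frobenius reciprocity and the Geometric Lemma \cite{BZ}.

\subsection{Multisegments}

Fix an irreducible cuspidal representation $\rho$. Let $\nu_\rho=\abs^{s_\rho}$,
$s_\rho>0$, be the character for which $\rho\times\rho\nu_\rho$ is reducible, and put
$\rho_i=\rho\nu_\rho^i$. The powers $\rho_i^{\times k}$ are irreducible. Let $\Irr$ be the
set of irreducible representations with cuspidal support in $\{\rho_i:i\in\ZZ\}$.
The Zelevinsky classification is a bijection $\fm\mapsto\Z(\fm)$ onto $\Irr$ with
$\Z([a,b])=\soc(\rho_a\times\dots\times\rho_b)$; see \cite{Zel}, and \cite{LM16} for
general $\DD$. We set $\pi(C(\fm))=\Z(\fm)$ and $\La(\fm)=\Z(\fm^*)$. We quote the
following comparison of crystal structures.

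\begin{theorem}[{\cite{Jan}, \cite{Min}, \cite[\S5]{LM25}}]\label{T:crystal}
For all $C\in\co$ and $i\in\ZZ$,
\[\soc(\rho_i\times\pi(C))=\pi(S_i*C),\qquad \soc(\pi(C)\times\rho_i)=\pi(C*S_i).\]
\end{theorem}

The formulation in \cite{LM25} is for $\DD=\Ff$. The multisegments of the two socles are
given by a rule which depends neither on $\DD$ nor on $\rho$, see \cite{Min} and
\cite[\S5]{LM16}, so the statement holds in general.

\subsection{Derivatives}

For a representation $\omega\ne0$, let $\ep(\omega)$ be the largest $k\geq0$ such that
some Jacquet module of $\omega$ has a non-zero subquotient
$\rho_i^{\otimes k}\otimes\omega'$. Put $\ep(0)=-\infty$. By exactness, $\ep(\omega)$ is
the maximum of $\ep$ over the composition factors of $\omega$. The Geometric Lemma and
Frobenius reciprocity give, respectively,
\begin{equation}\label{E:eps}
\ep(\omega\times\omega')=\ep(\omega)+\ep(\omega'),\qquad
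0\ne\omega\hra\rho_i^{\times k}\times\omega'\ \Longrightarrow\ \ep(\omega)\ge k.
\end{equation}
We recall a standard lemma of Jantzen \cite{Jan} and M\'inguez \cite{Min}, with its proof.

\begin{lemma}\label{L:der}
Let $\pi\in\Irr$ and $k=\ep(\pi)$.
\begin{enumerate}
\item There is $\pi_0\in\Irr$ with $\pi\hra\rho_i^{\times k}\times\pi_0$ and
$\ep(\pi_0)=0$.
\item For every non-zero subrepresentation $\tau\subseteq\rho_i\times\pi$ we have
$\ep((\rho_i\times\pi)/\tau)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible cuspidal subquotient of a Jacquet module is also a quotient of it. Hence
$\pi\hra\rho_i^{\times k}\times\omega$ for some $\omega$, which we may replace by one of
its composition factors $\pi_0$. If $\ep(\pi_0)>0$, the same argument for $\pi_0$ and
\eqref{E:eps} would give $\ep(\pi)>k$. This proves (1).

By the Geometric Lemma, the relevant Jacquet module of
$\rho_i^{\times(k+1)}\times\pi_0\supseteq\rho_i\times\pi$ has exactly one composition
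factor of the form $\rho_i^{\times(k+1)}\otimes\omega'$, counted with multiplicity. By
Frobenius reciprocity this factor occurs in the Jacquet module of $\tau$. This proves (2).
\end{proof}

If $\ep(\pi(C))>0$, then by (1) we have $\pi(C)\hra\rho_i\times\pi(C')$ for some $C'$, and
so $C=S_i*C'$ by Theorem~\ref{T:crystal}. Therefore
\begin{equation}\label{E:reduced}
\hp(C,S_i)=0\ \Longrightarrow\ \ep(\pi(C))=0.
\end{equation}

\section{Intertwining operators}

We use the following standard properties of $M_{\pi,\sigma}(s)$, for which we refer to
\cite[\S IV]{Wal}. It is the meromorphic continuation of an integral over a unipotent
radical, and it is functorial in $\pi$ and $\sigma$. For compatible Haar measures,
\begin{equation}\label{E:fact}
\begin{aligned}
M_{\sigma,\pi_1\times\pi_2}(s)&=(M_{\sigma,\pi_1}(s)\times1)\circ(1\times M_{\sigma,\pi_2}(s)),\\
M_{\pi_1\times\pi_2,\sigma}(s)&=(1\times M_{\pi_2,\sigma}(s))\circ(M_{\pi_1,\sigma}(s)\times1).
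\end{aligned}
\end{equation}
The functions $f\in\sigma\times\pi$ supported on the open double coset contribute the
subrepresentation $\pi\otimes\sigma$ to the Jacquet module of $\sigma\times\pi$. For such
$f$ the integral $(M_{\pi,\sigma}(s)f)(1)$ is over a compact set. It is thus entire in
$s$, and it is non-zero at $s=0$ for suitable $f$. In particular $M_{\pi,\sigma}(s)$ has
no zero at $s=0$, and
\[M_{\pi,\sigma}=\lim_{s\to0}s^{\Lambda(\pi,\sigma)}M_{\pi,\sigma}(s)\colon
\sigma\times\pi\to\pi\times\sigma\]
is a non-zero morphism. Finally, Silberger's formula for the Plancherel measure
(\cite{Sil}, see also \cite[\S8]{Dat}) shows that $\alpha(\rho_i,\rho_j)$ is $-2$ if
$i=j$, is $1$ if $|i-j|=1$, and is $0$ otherwise.

From now on, taking the mirror image also reverses the products $\times$ and $\otimes$
and exchanges the arguments of $M$ and $\Lambda$. Thus the mirror image of $\ep$ counts
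copies of $\rho_i$ on the right. All the facts we have quoted are symmetric in this sense,
so each argument also proves the mirror image of its conclusion.

\begin{lemma}\label{L:alpha}
Let $C\in\co(\did)$, $D\in\co(\die)$, $\pi=\pi(C)$ and $\sigma=\pi(D)$. Then
$\alpha(\pi,\sigma)=-(\did,\die)$. Moreover, $\fd(\pi,\sigma)=0$ if and only if
$M_{\pi,\sigma}$ and $M_{\sigma,\pi}$ are invertible. Finally, $M_{\rho_i,\rho_i}$ is
invertible and $\Lambda(\rho_i,\rho_i)=1$.
\end{lemma}

\begin{proof}
Embed $\pi$ and $\sigma$ into products of cuspidal representations. By functoriality and
\eqref{E:fact}, $M_{\sigma,\pi}(-s)M_{\pi,\sigma}(s)$ is the product of the corresponding
scalars for all pairs of cuspidal factors. This gives the value of $\alpha$. Taking
leading terms, we see that the two compositions of $M_{\pi,\sigma}$ and $M_{\sigma,\pi}$
are scalars, which are non-zero exactly when $\fd(\pi,\sigma)=0$. Since
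$\rho_i\times\rho_i$ is irreducible, $M_{\rho_i,\rho_i}$ is invertible, and hence
$0=\fd(\rho_i,\rho_i)=2\Lambda(\rho_i,\rho_i)-2$.
\end{proof}

The next lemma is the analytic counterpart of Lemma~\ref{L:hom}.

\begin{lemma}\label{L:poles}
Let $\pi,\sigma\in\Irr$ and $\tau=\soc(\rho_i\times\pi)$.
\begin{enumerate}
\item If $M_{\sigma,\rho_i}$ is invertible, then
$\Lambda(\sigma,\tau)=\Lambda(\sigma,\rho_i)+\Lambda(\sigma,\pi)$.
\item If $\ep(\sigma)=0$, then $\Lambda(\rho_i,\sigma)=0$ and
$\Lambda(\tau,\sigma)=\Lambda(\pi,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\ep(\pi)$ and $l=\ep(\sigma)$, and choose $\pi_0$ and $\sigma_0$ as in
Lemma~\ref{L:der}.

(1) By functoriality and \eqref{E:fact}, the value of
$s^{\Lambda(\sigma,\rho_i)+\Lambda(\sigma,\pi)}M_{\sigma,\tau}(s)$ at $s=0$ is
\[\tau\times\sigma\hra\rho_i\times\pi\times\sigma
\xrightarrow{1\times M_{\sigma,\pi}}\rho_i\times\sigma\times\pi
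\xrightarrow{M_{\sigma,\rho_i}\times1}\sigma\times\rho_i\times\pi.\]
We have to show that it is non-zero. The last arrow is invertible. The cokernel of the
first arrow has $\ep\le k+l$, by Lemma~\ref{L:der} and \eqref{E:eps}. The image of the
middle arrow is $\rho_i\times I$, where
\[0\ne I\subseteq\sigma\times\pi\hra\sigma\times\rho_i^{\times k}\times\pi_0
\cong\rho_i^{\times k}\times\sigma\times\pi_0
\hra\rho_i^{\times(k+l)}\times\sigma_0\times\pi_0.\]
By \eqref{E:eps}, $\ep(\rho_i\times I)>k+l$. So the middle arrow does not factor through
that cokernel.

(2) For the first claim we follow \cite[p.~285]{Wal}, as does \cite{Dro25}. By Frobenius
reciprocity, $f\mapsto(M_{\rho_i,\sigma}f)(1)$ induces a non-zero map from the Jacquet
module of $\sigma\times\rho_i$ to $\rho_i\otimes\sigma$. Since $\ep(\sigma)=0$, only the
open double coset contributes a composition factor $\rho_i\otimes\sigma$. Hence
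$(M_{\rho_i,\sigma}f)(1)\ne0$ for some $f$ supported on that coset. As
$(M_{\rho_i,\sigma}(s)f)(1)$ is entire, $\Lambda(\rho_i,\sigma)=0$.

As in (1), it remains to show that the composition
\[\sigma\times\tau\hra\sigma\times\rho_i\times\pi
\xrightarrow{M_{\rho_i,\sigma}\times1}\rho_i\times\sigma\times\pi
\xrightarrow{1\times M_{\pi,\sigma}}\rho_i\times\pi\times\sigma\]
is non-zero. By Lemma~\ref{L:der} for $\pi$ and for $\sigma$, the cokernels of the first
two arrows have $\ep\le k$. So does the cokernel of their composition. The image of the
last arrow is $\rho_i\times I$, where
$0\ne I\subseteq\pi\times\sigma\hra\rho_i^{\times k}\times\pi_0\times\sigma$. Thus
$\ep(\rho_i\times I)>k$, and the last arrow does not factor through that cokernel.
\end{proof}

\subsection{Computation of poles}

For $C,D\in\co$ put
\[\delta(C,D)=\Lambda(\pi(D),\pi(C))-\hp(C,D).\]
By \eqref{E:CB} and Lemma~\ref{L:alpha},
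\begin{equation}\label{E:d}
\fd(\pi(C),\pi(D))-\ex(D,C)=\delta(C,D)+\delta(D,C).
\end{equation}

\begin{lemma}\label{L:delta}
Let $C,D\in\co$ and $S=S_i$.
\begin{enumerate}
\item If $\ex(S,D)=0$, then $\delta(S*C,D)=\delta(C,D)$ and $\delta(D,C*S)=\delta(D,C)$.
\item If $\hp(D,S)=0$, then $\delta(D,S*C)=\delta(D,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare Lemmas~\ref{L:hom} and~\ref{L:poles} by means of Theorem~\ref{T:crystal}.
Their second parts, with \eqref{E:reduced}, give (2). They also give $\delta(D,S)=0$
whenever $\hp(D,S)=0$. Their first parts give
\begin{equation}\label{E:add}
\delta(S*C,D)=\delta(S,D)+\delta(C,D)
\quad\text{if $\ex(S,D)=0$ and $M_{\pi(D),\rho_i}$ is invertible.}
\end{equation}
By Lemma~\ref{L:alpha}, this applies to $D=S$, and $\delta(S,S)=0$. Hence
$\delta(S*C,S)=\delta(C,S)$. By \eqref{E:crystal} and induction on the dimension,
$\delta(D,S)=0$ for all $D$. In mirror image, $\delta(S,D)=0$ for all $D$.

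Now let $\ex(S,D)=0$. Then $\fd(\pi(D),\rho_i)=0$ by \eqref{E:d}, so $M_{\pi(D),\rho_i}$
is invertible. Thus \eqref{E:add} gives the first equality in (1). The second is its
mirror image.
\end{proof}

\begin{theorem}\label{T:main}
If $C$ is peelable, then $\delta(D,C)=\delta(C,D)=0$ for all $D\in\co$.
\end{theorem}

\begin{proof}
We argue by induction on the dimension of the modules in $C$. For $C=0$ all terms vanish.
Up to passing to the mirror image, we may assume that $C=S*C'$, with $S$ simple, $C'$
peelable and $\ex(S,C)=0$.

By \eqref{E:crystal} we can write $D=S*(\cdots*(S*D_-))$ with $\hp(D_-,S)=0$. Parts (1)
and (2) of Lemma~\ref{L:delta}, in this order, give
\[\delta(D,C)=\delta(D_-,C)=\delta(D_-,C')=0.\]
By the mirror image of Lemma~\ref{L:hom}(3), some $D_+=((D*S)*\cdots)*S$ satisfies
$\ex(S,D_+)=0$. The second and then the first equality of Lemma~\ref{L:delta}(1) give
\[\delta(C,D)=\delta(C,D_+)=\delta(C',D_+)=0.\qedhere\]
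\end{proof}

The following corollary contains Theorem~\ref{T:intro}.

\begin{corollary}
If one of the multisegments $\fm,\fn,\fm^*,\fn^*$ is balanced, then
\begin{gather*}
\Lambda(\Z(\fm),\Z(\fn))=\hp(C(\fn),C(\fm)),\qquad
\fd(\Z(\fm),\Z(\fn))=\ex(C(\fn),C(\fm)),\\
\Lambda(\La(\fm),\La(\fn))=\hp(C(\fm),C(\fn)).
\end{gather*}
\end{corollary}

\begin{proof}
By Proposition~\ref{P:peel}, $C(\fm)$ or $C(\fn)$ is peelable. Theorem~\ref{T:main} and
\eqref{E:d} give the first two formulas. The third is the first for $(\fm^*,\fn^*)$,
combined with \eqref{E:dual}.
\end{proof}

\begin{rem}
Both sides are needed in the definition of a peelable component. For the balanced
component $C=C([0,0]+[1,2])$, Lemma~\ref{L:regular} shows that $\hp(C,S_i)\neq0$ only for
$i=1$, while $\ex(S_1,C)=1$ by \eqref{E:CB}. An induction that only removes commuting
factors on the left must therefore go beyond cuspidal representations. The passage to
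$D_+$ in the proof of Theorem~\ref{T:main} is what avoids this.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} A.~Aizenbud and E.~Lapid. A binary operation on irreducible components of
Lusztig's nilpotent varieties I: definition and properties. \emph{Pure Appl. Math. Q.},
21(1):5--41, 2025.

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky. Induced representations of reductive
$\mathfrak p$-adic groups. I. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 10:441--472, 1977.

\bibitem{CB} W.~Crawley-Boevey. On the exceptional fibres of Kleinian singularities.
\emph{Amer. J. Math.}, 122:1027--1037, 2000.

\bibitem{Dat} J.-F. Dat. $\nu$-tempered representations of $p$-adic groups. I. $l$-adic
case. \emph{Duke Math. J.}, 126:397--469, 2005.

\bibitem{Dro25} J.~Droschl. Poles of intertwining operators in terms of irreducible
components of Lusztig's characteristic variety in type $A$. arXiv:2508.13817, 2025.

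\bibitem{Dro26a} J.~Droschl. Generalized Jantzen filtration, hyperbolic restriction, and
characteristic cycles. arXiv:2608.29312, 2026.

\bibitem{Dro26b} J.~Droschl. Socle formulas and pole orders in type A via vanishing
cycles. arXiv:2612.02107, 2026.

\bibitem{GS} C.~Geiss and J.~Schr\"oer. Extension-orthogonal components of preprojective
varieties. \emph{Trans. Amer. Math. Soc.}, 357:1953--1962, 2005.

\bibitem{Jan} C.~Jantzen. Jacquet modules of $p$-adic general linear groups.
\emph{Represent. Theory}, 11:45--83, 2007.

\bibitem{KKKO15} S.-J. Kang, M.~Kashiwara, M.~Kim, and S.-j. Oh. Simplicity of heads and
socles of tensor products. \emph{Compos. Math.}, 151:377--396, 2015.

\bibitem{KKKO18} S.-J. Kang, M.~Kashiwara, M.~Kim, and S.-j. Oh. Monoidal
categorification of cluster algebras. \emph{J. Amer. Math. Soc.}, 31:349--426, 2018.

\bibitem{KKOP} M.~Kashiwara, M.~Kim, S.-j. Oh, and E.~Park. Monoidal categories
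associated with strata of flag manifolds. \emph{Adv. Math.}, 328:959--1009, 2018.

\bibitem{KS} M.~Kashiwara and Y.~Saito. Geometric construction of crystal bases.
\emph{Duke Math. J.}, 89:9--36, 1997.

\bibitem{LM16} E.~Lapid and A.~M\'inguez. On parabolic induction on inner forms of the
general linear group over a non-archimedean local field. \emph{Selecta Math. (N.S.)},
22:2347--2400, 2016.

\bibitem{LM18} E.~Lapid and A.~M\'inguez. Geometric conditions for
$\square$-irreducibility of certain representations of the general linear group over a
non-archimedean local field. \emph{Adv. Math.}, 339:113--190, 2018.

\bibitem{LM20} E.~Lapid and A.~M\'inguez. Conjectures and results about parabolic
induction of representations of $\mathrm{GL}_n(F)$. \emph{Invent. Math.}, 222:695--747,
2020.

\bibitem{LM25} E.~Lapid and A.~M\'inguez. A binary operation on irreducible components of
Lusztig's nilpotent varieties II: applications and conjectures for representations of
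$\mathrm{GL}_n$ over a non-archimedean local field. \emph{Pure Appl. Math. Q.},
21(2):813--863, 2025.

\bibitem{LM26} E.~Lapid and A.~M\'inguez. Socle formulas for rigid irreducible components
of Lusztig's nilpotent varieties in type $A$. arXiv:2610.26764, 2026.

\bibitem{Lus} G.~Lusztig. Quivers, perverse sheaves, and quantized enveloping algebras.
\emph{J. Amer. Math. Soc.}, 4:365--421, 1991.

\bibitem{Min} A.~M\'inguez. Sur l'irr\'eductibilit\'e d'une induite parabolique.
\emph{J. Reine Angew. Math.}, 629:107--131, 2009.

\bibitem{MW} C.~M{\oe}glin and J.-L. Waldspurger. Sur l'involution de Zelevinski.
\emph{J. Reine Angew. Math.}, 372:136--177, 1986.

\bibitem{Sil} A.~J. Silberger. Special representations of reductive $p$-adic groups are
not integrable. \emph{Ann. of Math. (2)}, 111:571--587, 1980.

\bibitem{Wal} J.-L. Waldspurger. La formule de Plancherel pour les groupes $p$-adiques
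(d'apr\`es Harish-Chandra). \emph{J. Inst. Math. Jussieu}, 2:235--333, 2003.

\bibitem{Zel} A.~V. Zelevinsky. Induced representations of reductive $\mathfrak p$-adic
groups. II. On irreducible representations of $\mathrm{GL}(n)$. \emph{Ann. Sci. \'Ecole
Norm. Sup. (4)}, 13:165--210, 1980.

\end{thebibliography}
\end{document}
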